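\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\roe}{C_u^*(S,d)}
\newcommand{\lrel}{\mathrel{\mathcal{L}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sym}[1]{\mathcal{I}_{#1}}

\title[Inverse semigroups as metric spaces via Wagner--Preston]{Inverse semigroups as metric spaces, and their uniform Roe algebras, via the Wagner--Preston representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chung, Mart\'inez and Szak\'acs proved that an inverse semigroup carries a proper and right subinvariant metric exactly when it is quasi-countable, and that this metric is unique up to bijective coarse equivalence. We give a short proof, based on the fact that the graph of each Wagner--Preston map consists of the right translates of a single pair of points. Uniqueness then reduces to one inequality.

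The same maps give a self-contained proof of their characterizations of locally finite and of locally $\cL$-finite inverse semigroups in terms of geometry and of uniform Roe algebras. The arguments need no length functions, no classification of Sch\"utzenberger graphs and no limit operators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A countable group has a well-defined large scale geometry: it carries a proper right invariant metric, and any two such metrics are coarsely equivalent \cite{DS06}. Algebraic properties of the group can therefore be compared with geometric ones, and with properties of its uniform Roe algebra. Local finiteness is a case where the comparison is exact. It is equivalent to having asymptotic dimension $0$ \cite{Smith}, and also to finiteness or quasi-diagonality of the uniform Roe algebra \cite{Scar18,LL18}.

Inverse semigroups describe partial symmetries, and word metrics on them were studied in \cite{GSSz,LM21}. These metrics take the value $\infty$ between different $\cL$-classes, and right multiplication may decrease distances. Chung, Mart\'inez and Szak\'acs \cite{CMS} found the appropriate versions of properness and invariance (see Definition~\ref{def:metric}), and proved the following result \cite[Theorem~3.23]{CMS}. Our main goal is to give it a simpler proof.

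\begin{introtheorem}[see Theorem~\ref{thm:metric}]\label{intro:metric}
An inverse semigroup $S$ is quasi-countable if and only if it has a proper, right subinvariant, uniformly discrete extended metric whose components are the $\cL$-classes. The identity map of $S$ is a coarse equivalence between any two such metrics.
\end{introtheorem}

The proof in \cite{CMS} sets up a correspondence between metrics and length functions. To obtain uniqueness it then adjoins an identity, describes the sets of bounded length in terms of the natural partial order, characterizes the coarsely trivial monoids, and treats these separately. The later papers \cite{KS25,MT26} quote the theorem, and we know of no other proof of it.

We work instead with the sets
\[
\Gamma_s=\{(s^*sz,\,sz) : z\in S\},\qquad s\in S.
\]
A right subinvariant metric is bounded on each $\Gamma_s$. For a proper metric, finitely many $\Gamma_s$ cover the pairs of distinct points at distance at most $r$. These two remarks together are the uniqueness proof, and all the steps listed above can be dropped.

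The ingredients are known. The bound on $\Gamma_s$ is a form of \cite[Lemma~3.11(1)]{CMS}, and Mangioni and Tesolin \cite[Section~2]{MT26} use a similar estimate on a finite quasi-generating set in their Milnor--Schwarz lemma for inverse monoids. Our observation is that this bound can be applied directly to the finite sets in the definition of properness. For existence we use the weighted word metric of \cite[Definition~3.18]{CMS}, whose properties can be read off from the sets $\Gamma_s$. The one-line proof that quasi-countability is necessary is unchanged from \cite{CMS}.

The set $\Gamma_s$ is the graph of the Wagner--Preston map of $s$. These maps also shorten the proof of the principal application of Theorem~\ref{intro:metric}, namely \cite[Theorem~5.12]{CMS}.

\begin{introtheorem}[see Theorem~\ref{thm:lf}]\label{intro:lf}
For $S$ quasi-countable, and $d$ a metric as in Theorem~\ref{intro:metric}, the following conditions are equivalent:
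\begin{enumerate}
\item $S$ is locally finite;
\item $(S,d)$ has asymptotic dimension $0$;
\item $\roe$ is an inductive limit of finite-dimensional C*-subalgebras;
\item $\roe$ is local AF;
\item $\roe$ is strongly quasi-diagonal.
\end{enumerate}
\end{introtheorem}

For non-extended metric spaces, the equivalence of (2)--(5) is due to Li and Willett \cite[Theorem~2.2]{LW18}, and \cite{CMS} relies on their proof. We do not use their theorem, and we simplify each of the three substantial steps.
\begin{itemize}
\item To deduce local finiteness from (2), \cite{CMS} compares the metric of $S$ with that of a subsemigroup, and counts $\mathcal D$-classes using Stephen's theory of Sch\"utzenberger graphs \cite{S90}. We count homomorphisms into one finite semigroup. This is the classical argument showing that a finite algebra generates a locally finite variety \cite{Bir35}.
\item The inductive system in \cite{LW18} is indexed by colourings of $r$-components, and has to be proved directed. We exhibit a generating set all of whose finite subsets generate finite-dimensional algebras, as one does for a locally finite group acting on a totally disconnected space. Directedness is then automatic.
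\item When (2) fails, \cite{CMS} passes to an auxiliary non-extended space, to which the limit operators of \cite{SW17} are applied as in \cite{LW18}. We keep the shift operator of Li and Willett, but write down an ideal modulo which it is a proper isometry. The only estimate needed is close to the one they use to disprove cancellation.
\end{itemize}

The companion result \cite[Theorem~5.14]{CMS} follows with little extra work, so we include it. Its C*-algebraic part is the argument of Wei \cite{Wei11} (see also \cite{Scar18}), and we claim no novelty there.

\begin{introtheorem}[see Theorem~\ref{thm:sparse}]\label{intro:sparse}
For $S$ and $d$ as above, $S$ is locally $\cL$-finite if and only if $(S,d)$ is sparse. Each of quasi-diagonality, stable finiteness and finiteness of $\roe$ is also equivalent to these conditions.
\end{introtheorem}

Section~\ref{sec:pre} fixes the terminology and records some standard facts. Theorem~\ref{intro:metric} is proved in Section~\ref{sec:metrics}, which uses only Lemma~\ref{lem:coarse} and Subsection~\ref{subsec:invsem}. Section~\ref{sec:roe} gives generators for $\roe$, and Section~\ref{sec:lf} proves Theorems~\ref{intro:lf} and~\ref{intro:sparse}. Beyond the basics of the three subjects involved, we quote only the Wagner--Preston theorem and K\H{o}nig's lemma. The results of \cite{CMS} on groupoids, on crossed products and on realizing metric spaces as $\cL$-classes are neither used nor revisited.

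\textbf{Conventions:} metrics may take the value $\infty$, and maps are composed from right to left. The letter $S$ denotes a non-empty inverse semigroup, which need not have an identity, and $E$ is its set of idempotents.

\section{Preliminaries}\label{sec:pre}

Nothing in this section is new. The short proofs are included to keep the text self-contained.

\subsection{C*-algebras and finiteness properties}

A unital C*-algebra $A$ is \emph{finite} if it has no \emph{proper isometry}, that is, no $v$ with $v^*v=1\neq vv^*$. It is \emph{stably finite} if every $M_n(A)$ is finite. It is \emph{local AF} if each finite subset of $A$ can be approximated arbitrarily well from a finite-dimensional C*-subalgebra.

A set $\Omega\subset\mathcal B(H)$ is \emph{quasi-diagonal} if there is a net of finite rank projections $p_i$ converging strongly to $1$ with $\|[p_i,a]\|\to0$ for all $a\in\Omega$. Equivalently, given finitely many $a\in\Omega$, finitely many $\xi\in H$ and $\varepsilon>0$, some finite rank projection $p$ satisfies $\|[p,a]\|\le\varepsilon$ and $\|p\xi-\xi\|\le\varepsilon$ for all of them. The algebra $A$ is \emph{quasi-diagonal} if its image in some faithful representation is, and \emph{strongly quasi-diagonal} if all its quotients are quasi-diagonal. See \cite{BO08} for background.

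\begin{lemma}\label{lem:cstar}
Local AF algebras are strongly quasi-diagonal, and unital quasi-diagonal C*-algebras are stably finite.
\end{lemma}

\begin{proof}
Being local AF passes to quotients, so for the first claim it suffices to show that a local AF algebra $A\subset\mathcal B(H)$ is a quasi-diagonal set. Approximate the given operators within $\varepsilon/2$ from a finite-dimensional C*-subalgebra $B$. The given vectors $\xi_j$ lie in the finite-dimensional $B$-invariant space $\sum_j(\mathbb C\xi_j+B\xi_j)$. The projection onto this space commutes with $B$, and so is as required.

Quasi-diagonality passes to $M_n(A)$, using the projections $p_i\otimes1$, so for the second claim it suffices to prove finiteness. Let $A\subset\mathcal B(H)$ be a quasi-diagonal set and $v\in A$ an isometry. Put $w=v+1_H-1_A$ and $w_i=p_iwp_i$. As $w_i$ is a square matrix,
\[
\|p_i-w_iw_i^*\|=\|p_i-w_i^*w_i\|\to0 .
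\]
Taking strong limits gives $ww^*=1_H$, that is, $vv^*=1_A$.
\end{proof}

\subsection{Coarse geometry and uniform Roe algebras}

The \emph{components} of a metric space $(X,d)$ are the classes of the relation $d(x,y)<\infty$. The space is \emph{uniformly discrete} if $\inf_{x\ne y}d(x,y)>0$. It has \emph{bounded geometry} if, in addition, the closed balls satisfy $\sup_x|B_r(x)|<\infty$ for every $r<\infty$.

Given two metrics $d,d'$ on $X$, the identity map is a \emph{coarse equivalence} if $\rho_-\circ d\le d'\le\rho_+\circ d$ for some non-decreasing $\rho_\pm\colon[0,\infty]\to[0,\infty]$ with $\rho_+^{-1}(\infty)=\{\infty\}$ and $\lim_{r\to\infty}\rho_-(r)=\infty$.

\begin{lemma}\label{lem:coarse}
If $d$ and $d'$ are bounded on the same subsets of $X\times X$, then the identity map is a coarse equivalence.
\end{lemma}

\begin{proof}
With $\inf\emptyset=\infty$, take
\begin{align*}
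\rho_+(r)&=r+\sup\{d'(x,y): d(x,y)\le r\},\\
\rho_-(r)&=\inf\{d'(x,y): d(x,y)\ge r\}.
\end{align*}
By hypothesis $\rho_+(r)$ is finite for finite $r$. Also $\rho_-(r)\ge R$ as soon as $r$ exceeds the bound for $d$ on the set $\{d'\le R\}$.
\end{proof}

Now let $X$ have bounded geometry, and let $0\le r<\infty$. An \emph{$r$-path} is a sequence of distinct points in which consecutive terms are at distance at most $r$. The \emph{$r$-component} of $x$ is the set of points joined to $x$ by an $r$-path.

The space has \emph{asymptotic dimension $0$} if, for each $r$, it is covered by sets of uniformly bounded diameter that are pairwise more than $r$ apart. It is \emph{sparse} if each component is finite, or is partitioned into finite sets $X_1,X_2,\dots$ with $d(X_n,X_m)\to\infty$ as $n+m\to\infty$, $n\ne m$.

\begin{lemma}\label{lem:components}
Let $X$ have bounded geometry.
\begin{enumerate}
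\item $X$ has asymptotic dimension $0$ if and only if, for each $r$, the cardinalities of the $r$-components are bounded.
\item $X$ is sparse if and only if, for each $r$, all $r$-components are finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a cover as in the definition, each $r$-component lies in one of its members, and these have bounded cardinality. Conversely, $r$-components with at most $k$ points have diameter at most $kr$ and are pairwise more than $r$ apart.

(2) Given a partition as in the definition, only finitely many pairs $n\neq m$ satisfy $d(X_n,X_m)\le r$, so each $r$-component meets finitely many $X_n$. Conversely, fix a point, let $C_n$ be its $n$-component for $n\ge1$, and put $C_0=\emptyset$. The finite sets $X_n=C_n\setminus C_{n-1}$ partition the component of that point, and $d(X_n,X_m)\ge n-1$ for $m<n$. Empty terms may be discarded.
\end{proof}

We use these descriptions from now on without further comment.

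An operator $a\in\mathcal B(\ell^2(X))$ has \emph{propagation at most $r$} if $\langle a\delta_x,\delta_y\rangle=0$ whenever $d(x,y)>r$. The \emph{uniform Roe algebra} $C_u^*(X,d)$ is the norm closure of the $*$-algebra of operators of finite propagation. It contains $\ell^\infty(X)$ as the diagonal operators, and in particular the \emph{diagonal projection} $1_Y$ of each $Y\subset X$.

\subsection{Inverse semigroups}\label{subsec:invsem}

A semigroup $S$ is \emph{inverse} if for each $s\in S$ exactly one $s^*\in S$ satisfies $ss^*s=s$ and $s^*ss^*=s^*$. Its idempotents commute, and $(st)^*=t^*s^*$. We write $\langle F\rangle$ for the inverse subsemigroup generated by $F$, and call $S$ \emph{quasi-countable} if $S=\langle F\cup E\rangle$ for some countable $F$. Green's relation $x\lrel y$ means $x^*x=y^*y$. In particular $s\lrel s^*s$, and the relation $\cL$ of an inverse subsemigroup is the restriction of that of $S$.

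Let $\sym X$ be the inverse semigroup of bijections between subsets of $X$. For $s\in S$ let
\[
\lambda_s\colon s^*sS\to ss^*S,\qquad x\mapsto sx .
\]
The Wagner--Preston theorem \cite[Section~1.5]{L98} states that $s\mapsto\lambda_s$ is an injective homomorphism $S\to\sym S$. Note that $\lambda_{s^*}=\lambda_s^{-1}$, that $\lambda_s(s^*s)=s$, and that $\lambda_e$ fixes its domain pointwise when $e\in E$. The graph of $\lambda_s$ is
\begin{equation}\label{eq:graph}
\Gamma_s=\{(s^*sz,\,sz): z\in S\}.
\end{equation}

\begin{lemma}\label{lem:graph}
A pair $(x,y)$ lies in $\Gamma_s$ if and only if $y=sx$ and $x\lrel y$.
\end{lemma}

\begin{proof}
If $x=s^*sz$ and $y=sz$, then $y=sx$ and $x^*x=z^*s^*sz=y^*y$. Conversely, the two conditions give $x=xy^*y=(xx^*)(s^*s)x=s^*sx$, so we may take $z=x$.
\end{proof}

\section{Proper and right subinvariant metrics from the Wagner--Preston maps}\label{sec:metrics}

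This section proves Theorem~\ref{intro:metric}. By a \emph{metric on $S$} we shall mean a uniformly discrete metric whose components are the $\cL$-classes.

\subsection{The two conditions on the metric}

\begin{definition}[{\cite[Definition~3.1]{CMS}}]\label{def:metric}
A metric $d$ on $S$ is
\begin{enumerate}
\item \emph{right subinvariant} if $d(xz,yz)\le d(x,y)$ for all $x,y,z\in S$;
\item \emph{proper} if for each $r<\infty$ there is a finite set $F_r\subset S$ such that $0<d(x,y)\le r$ implies $y\in F_rx$.
\end{enumerate}
\end{definition}

If $d$ is right subinvariant, then \eqref{eq:graph} gives
\begin{equation}\label{eq:bounded}
d(x,y)\le d(s^*s,s)<\infty\qquad\text{for all }(x,y)\in\Gamma_s .
\end{equation}
If $d$ is proper, then Lemma~\ref{lem:graph} gives
\begin{equation}\label{eq:cover}
\{(x,y): 0<d(x,y)\le r\}\subset\bigcup_{s\in F_r}\Gamma_s .
\end{equation}

\subsection{Existence of the metric}

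\begin{proposition}\label{prop:existence}
An inverse semigroup $S$ has a proper and right subinvariant metric if and only if it is quasi-countable.
\end{proposition}

\begin{proof}
Let $S=\langle\{s_1,s_2,\dots\}\cup E\rangle$, with repetitions allowed. For each $n\geq1$ and each $(x,y)\in\Gamma_{s_n}$, join $x$ and $y$ by an undirected edge of length $n$. Let $d$ be the path metric of this graph. Distinct points are at distance at least $1$.

Edges stay within $\cL$-classes, by Lemma~\ref{lem:graph}. On the other hand, each $\lambda_s$ is a composite of maps $\lambda_{s_n}^{\pm1}$, which move points along edges, and maps $\lambda_e$ with $e\in E$, which move nothing. Hence $s^*s$ is connected to $\lambda_s(s^*s)=s$, and the components are the $\cL$-classes.

By \eqref{eq:graph}, right multiplication takes each edge to an edge of the same length, possibly a loop. So $d$ is right subinvariant. Finally, crossing an edge of length $n$ multiplies on the left by $s_n$ or $s_n^*$. So $d$ is proper, with $F_r$ the set of non-empty products of at most $r$ factors from $\{s_n,s_n^*: n\le r\}$.

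Conversely, let $d$ be a proper metric on $S$. If $s\notin E$ then $0<d(s^*s,s)\le n$ for some $n\in\mathbb N$, so $s\in F_nE$. Thus $E$ and the countable set $\bigcup_nF_n$ generate $S$.
\end{proof}

\subsection{Uniqueness of the metric}

\begin{proposition}\label{prop:uniqueness}
If $d$ and $d'$ are proper and right subinvariant metrics on $S$, then the identity map $(S,d)\to(S,d')$ is a coarse equivalence.
\end{proposition}

\begin{proof}
Let the sets $F_r$ witness the properness of $d$. By \eqref{eq:cover} for $d$ and \eqref{eq:bounded} for $d'$,
\[
0<d(x,y)\le r\quad\Longrightarrow\quad d'(x,y)\le\max_{s\in F_r}d'(s^*s,s)<\infty .
\]
Exchange the roles of $d$ and $d'$, and apply Lemma~\ref{lem:coarse}.
\end{proof}

Propositions~\ref{prop:existence} and~\ref{prop:uniqueness} together are the main theorem.

\begin{theorem}\label{thm:metric}
For an inverse semigroup $S$, the following conditions are equivalent:
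\begin{enumerate}
\item $S$ is quasi-countable;
\item $S$ has a proper, right subinvariant, uniformly discrete metric whose components are the $\cL$-classes.
\end{enumerate}
Any two such metrics are bijectively coarsely equivalent, via the identity map. \qed
\end{theorem}

In the rest of the paper $S$ is quasi-countable, $d$ is any such metric, and the sets $F_r$ witness its properness. Since $B_r(x)\subset\{x\}\cup F_rx$, the space $(S,d)$ has bounded geometry.

\section{Generators for the uniform Roe algebra of an inverse semigroup}\label{sec:roe}

Let $v_s$ be the partial isometry on $\ell^2(S)$ induced by $\lambda_s$. It sends $\delta_x$ to $\delta_{sx}$ if $x\in s^*sS$, and to $0$ otherwise. We have $v_sv_t=v_{st}$ and $v_s^*=v_{s^*}$. The decomposition in the next proof is the usual one, as in \cite{LM21} and \cite[Theorem~4.3]{CMS}.

\begin{proposition}\label{prop:generators}
The C*-algebra $\roe$ is generated by the operators $v_s$, $s\in S$, together with the diagonal projections.
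\end{proposition}

\begin{proof}
Each $v_s$ has finite propagation by \eqref{eq:bounded}, and the diagonal projections generate $\ell^\infty(S)$. Let $a$ have propagation at most $r$, and let $f\in\ell^\infty(S)$ be its diagonal. By \eqref{eq:cover}, the pairs with $0<d(x,y)\le r$ can be split into disjoint sets $\Delta_s\subset\Gamma_s$, $s\in F_r$. Put $f_s(x)=\langle a\delta_x,\delta_{sx}\rangle$ if $(x,sx)\in\Delta_s$, and $f_s(x)=0$ otherwise. Then $f_s\in\ell^\infty(S)$, and comparing matrix entries gives $a=f+\sum_{s\in F_r}v_sf_s$.
\end{proof}

\section{Local finiteness conditions, \texorpdfstring{$r$}{r}-components and quasi-diagonality}\label{sec:lf}

We call $S$ \emph{locally finite} if its finitely generated inverse subsemigroups are finite, and \emph{locally $\cL$-finite} if they have finite $\cL$-classes. The following lemma links both notions to the metric.

\begin{lemma}\label{lem:orbits}
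For each finitely generated inverse subsemigroup $T\subset S$ there is an $r$ such that every $\lambda_t$, $t\in T$, keeps each point of its domain in the same $r$-component.
\end{lemma}

\begin{proof}
Let $r$ be the maximum of $d(s^*s,s)$ over a finite generating set closed under inversion. The claim holds for the generators by \eqref{eq:bounded}, and hence for their products.
\end{proof}

\subsection{Locally finite semigroups and strong quasi-diagonality}

The next three lemmas are the three steps described in the introduction.

\begin{lemma}\label{lem:counting}
If $(S,d)$ has asymptotic dimension $0$, then $S$ is locally finite.
\end{lemma}

\begin{proof}
Let $T$ and $r$ be as in Lemma~\ref{lem:orbits}, and let $k$ bound the cardinalities of the $r$-components. After numbering the points of an $r$-component $C$, the map $t\mapsto\lambda_t|_C$ becomes a homomorphism from $T$ to the finite semigroup $\sym{\{1,\dots,k\}}$. These homomorphisms separate the points of $T$, because $\lambda$ is injective. Only finitely many of them are distinct, because $T$ is finitely generated. So $T$ embeds in a finite power of $\sym{\{1,\dots,k\}}$.
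\end{proof}

\begin{lemma}\label{lem:af}
If $S$ is locally finite, then $\roe$ is the closure of a directed union of finite-dimensional C*-subalgebras.
\end{lemma}

\begin{proof}
The finite subsets of the generating set in Proposition~\ref{prop:generators} generate a directed family of C*-subalgebras with dense union. We show that these are finite-dimensional. By local finiteness, each such subset lies in $V\cup P$, where $P$ is a finite set of diagonal projections and $V=\{1\}\cup\{v_t:t\in T\}$ for a finite inverse subsemigroup $T$.

The set $Q=\{u^*pu: u\in V,\ p\in P\}$ is a finite set of diagonal projections containing $P$. For $q\in Q$ and $u\in V$ we have $u^*qu\in Q$ and, since $uu^*$ is diagonal,
\[
qu=u\,(u^*qu).
\]
Every word in $V\cup Q$ can therefore be rewritten as $uq_1\cdots q_m$, with $u\in V$, $m\ge0$ and distinct $q_i\in Q$. There are finitely many such products, and their span is a C*-algebra containing $V\cup P$.
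\end{proof}

\begin{lemma}\label{lem:quotient}
Let $(X,d)$ be a metric space of bounded geometry that does not have asymptotic dimension $0$. Then some quotient of $A=C_u^*(X,d)$ contains a proper isometry.
\end{lemma}

\begin{proof}
Fix $r$ such that the cardinalities of the $r$-components have no finite bound. For each $n\geq1$, infinitely many points lie in $r$-components with more than $\sup_x|B_n(x)|$ elements. Choose such a point $x_n$ for each $n$ in turn, so that the balls $B_n(x_n)$ are pairwise disjoint; this excludes only finitely many points at each stage.

Some $r$-path starting at $x_n$ leaves $B_n(x_n)$. Stop it at the last point $y_n$ before it first leaves, and put $Y=\{y_n:n\ge1\}$. The stopped paths lie in disjoint balls and $d(x_n,y_n)>n-r$, so
\begin{equation}\label{eq:far}
d(x_n,Y)\ge n-r .
\end{equation}
Let $v\in A$ move the basis vectors one step forward along each stopped path, send each $\delta_{y_n}$ to $0$, and fix all other basis vectors. Then $1-v^*v=1_Y$ and $v^*\delta_{x_n}=0$ for all $n$. Consider the closed two-sided ideal
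\[
J=\{a\in A: \|ab\,\delta_{x_n}\|\to0\text{ for every }b\in A\}.
\]
If $b$ has finite propagation, then $1_Yb\,\delta_{x_n}=0$ for large $n$ by \eqref{eq:far}. Such $b$ are dense in $A$, so $1-v^*v\in J$. But $(1-vv^*)\delta_{x_n}=\delta_{x_n}$, so $1-vv^*\notin J$. Hence the image of $v$ in $A/J$ is a proper isometry.
\end{proof}

\begin{theorem}\label{thm:lf}
For a quasi-countable inverse semigroup $S$ with a proper and right subinvariant metric $d$, the following conditions are equivalent:
\begin{enumerate}
\item $S$ is locally finite;
\item $(S,d)$ has asymptotic dimension $0$;
\item $\roe$ is an inductive limit of finite-dimensional C*-subalgebras;
\item $\roe$ is local AF;
\item $\roe$ is strongly quasi-diagonal.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:counting} gives (2)$\Rightarrow$(1), and Lemma~\ref{lem:af} gives (1)$\Rightarrow$(3). The implication (3)$\Rightarrow$(4) is immediate, and (4)$\Rightarrow$(5) is part of Lemma~\ref{lem:cstar}. If (5) holds, then every quotient of $\roe$ is finite by Lemma~\ref{lem:cstar}, and Lemma~\ref{lem:quotient} gives (2).
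\end{proof}

\subsection{Locally \texorpdfstring{$\cL$}{L}-finite semigroups and quasi-diagonality}

It remains to treat the case where the $r$-components are finite, but possibly of unbounded size.

\begin{theorem}\label{thm:sparse}
For a quasi-countable inverse semigroup $S$ with a proper and right subinvariant metric $d$, the following conditions are equivalent:
\begin{enumerate}
\item $S$ is locally $\cL$-finite;
\item $(S,d)$ is sparse;
\item $\roe$ is quasi-diagonal;
\item $\roe$ is stably finite;
\item $\roe$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). By properness, the $r$-component of $x$ lies in $\langle F_r\cup\{x\}\rangle$. It lies in a single $\cL$-class of this semigroup, and so is finite.

(2)$\Rightarrow$(1). Let $T$ and $r$ be as in Lemma~\ref{lem:orbits}. Each $t\in T$ equals $\lambda_t(t^*t)$, and so lies in the $r$-component of $t^*t$. Thus each $\cL$-class of $T$ lies in one $r$-component, which is finite.

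(2)$\Rightarrow$(3). Given finitely many elements of $\roe$ and $\varepsilon>0$, approximate them within $\varepsilon/2$ by operators of propagation at most $r$, for some $r$. If $Z$ is a finite union of $r$-components, then $1_Z$ has finite rank and commutes with these approximants. Any finite subset of $S$ lies in such a $Z$, so we can also arrange that $\|1_Z\xi-\xi\|\le\varepsilon$ for finitely many given vectors $\xi$.

The implication (3)$\Rightarrow$(4) is part of Lemma~\ref{lem:cstar}, and (4)$\Rightarrow$(5) is immediate.

(5)$\Rightarrow$(2). K\H{o}nig's lemma states that an infinite connected graph with finite degrees contains a ray. So an infinite $r$-component would contain an infinite $r$-path $x_1,x_2,\dots$. The operator sending $\delta_{x_n}$ to $\delta_{x_{n+1}}$ and fixing all other basis vectors would then be a proper isometry of propagation at most $r$.
\end{proof}

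\end{document}
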